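# Closing the gap: the exact size of decoding neighborhoods near the Shannon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message-passing decoder that runs for a limited number of iterations decides each bit from a limited neighborhood of channel outputs. Sahai and Grover showed that these neighborhoods must grow as a code approaches capacity. This paper determines how fast, including the constant, for the BSC and the AWGN channel. If $D$ is the bit-error probability, $\Gamma$ is the distance from the Shannon limit for that $D$, and $V$ is the channel dispersion, then the smallest possible neighborhood size is
$$(1+o(1))\,\frac{2V}{\Gamma^2}\,\ln\frac1{\min(D,\Gamma)}\qquad\text{as }\Gamma\to0 .$$
Here $D$ may stay fixed or vanish at any speed. It is only required to stay away from $1/2$ and, on the BSC, from the crossover probability, where uncoded transmission is optimal. The main step shows that every nearly optimal code is digital: its reconstruction is almost a function of the message alone.

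Applied to block codes, the result shows that the excess expected distortion of joint source-channel coding has order $\sqrt{(\ln m)/m}$ at block length $m$, and that separation attains the best constant. This settles the scaling that Kochman, Ordentlich and Polyanskiy left open for a binary symmetric source over a BSC.

## I. Introduction

Over short distances, decoding can consume as much power as transmission. A designer who moves toward the Shannon limit saves on one and pays on the other, and so needs to know what each step costs in decoding complexity.

In [1], Sahai and Grover measure this cost by the number $n$ of channel outputs that can influence the decision on one bit. They assume nothing about the code, and its block length can be far larger than $n$. A local sphere-packing argument shows that $n$ must grow roughly as the inverse square of the gap to capacity, provided that the bit-error probability vanishes quickly enough. In [2], these bounds are developed into a theory of total power. The authors point out that the Gaussian bound underestimates the dispersion, because the input power within a neighborhood need not match the power of the block. Neither paper determines what happens at a fixed bit-error probability.

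That case is hard even for block codes, since it is the problem of joint source-channel coding under expected distortion. At block length $m$, separate source and channel codes come within $O(\sqrt{(\ln m)/m})$ of the limiting distortion, a bound that goes back to Pilc [4]. In [3], Kochman, Ordentlich and Polyanskiy prove a lower bound of order $m^{-1/2}$ for the BSC with bandwidth expansion, and leave the true scaling open. The obstacle is that a code might degrade gracefully. Its gains when the noise is light could then cancel its losses when the noise is heavy, as they do for uncoded transmission.

In this paper we show that such cancellation is impossible away from the uncoded point, and obtain one formula for all of these regimes. Section II gives the model. Section III states the formula and the structural theorem behind it, and proves the upper bound. Section IV relates the results to earlier work and derives the consequences for [1] and [3]. Section V lists what remains open. The lower bounds are proved in the appendices.

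## II. System model

Logarithms are natural, $h$ is the binary entropy function, and $\mathrm{KL}$ is relative entropy. A message $B$ of $k$ independent fair bits is encoded into $m$ channel inputs $X=X(B)$. The output $Y$ comes from one of two channels.

- The **BSC** has crossover probability $0<p<1/2$. With $\lambda=\ln\frac{1-p}{p}$, its capacity is $C=\ln2-h(p)$ and its dispersion is $V=p(1-p)\lambda^2$.
- The **AWGN channel** has unit noise variance and the constraint $E\|X\|^2\le mP$. Here $C=\frac12\ln(1+P)$ and $V=\frac{P(P+2)}{2(1+P)^2}$.

The decision $\hat B_i=f_i(Y)$ depends only on the outputs in a set $\mathcal N_i$. The *neighborhood size* is $\max_i|\mathcal N_i|$. In the decoder model of [1], $l$ iterations on nodes of degree $\zeta+1$ give a size of at most $\zeta^{l+1}$.

The encoder, the decoder and the sets $\mathcal N_i$ may depend on common randomness that is independent of the message and the noise. We omit it from the notation. Every entropy, divergence and conditional variance is conditioned on it and then averaged.

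**Definition 1.** An *$(R,D)$-code* has $k/m\ge R$ and $\frac1k\sum_i\Pr(\hat B_i\ne B_i)\le D$. The smallest neighborhood size of an $(R,D)$-code, over all $k$ and $m$, is denoted $n^*(R,D)$.

Let $r(D)=\ln2-h(D)$, and define
$$\Gamma=C-R\,r(D),\qquad \Lambda=\ln\frac1{\min(D,\Gamma)} .$$
The Shannon limit is the curve $\Gamma=0$, and we always take $\Gamma>0$. Every $(R,D)$-code with $D\le 1/2$ satisfies
$$m(C-\Gamma)\le k\,r(D)\le I(B;\hat B)\le I(B;Y)\le mC. \tag{1}$$

**Definition 2.** Fix $\kappa>0$. A value $D$ is *admissible* if $0<D\le\frac12-\kappa$ and, in the case of the BSC, $|D-p|\ge\kappa$.

Positive constants $c$ and $K$ depend only on the channel, on $\kappa$, and on the parameter $\alpha$ when it is present. They can change from line to line. Asymptotic notation refers to $\Gamma\to0$ and is uniform over admissible $D$ and over codes. By (1), $cm\le k\le Km$ when $\Gamma$ is small.

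## III. Decoding complexity near the Shannon limit

### A. Lower bounds on the neighborhood size

**Theorem 1.** For the BSC and the AWGN channel, uniformly over admissible $D$,
$$n^*(R,D)=(1+o(1))\,\frac{2V\Lambda}{\Gamma^2}\qquad\text{as }\Gamma\to0 .$$

*Proof.* See Appendix A for the lower bound and Theorem 3 for the upper bound. ∎

In particular, the decoder of [1] needs at least $\log_\zeta(\Lambda/\Gamma^2)-O(1)$ iterations. The exclusion of $D=p$ is necessary, since uncoded transmission over the BSC attains $\Gamma=0$ with $n=1$.

When $D$ is larger than $\Gamma$, the factor $\Lambda$ equals $\ln(1/\Gamma)$ and does not involve $D$. The next theorem explains why. A good code must commit nearly all of its errors at the encoder, and the channel can add only about $\Gamma$ more. For a function $U=U(B)$ with values in $\{0,1\}^k$, put
$$\sigma(U)=\frac1k\sum_i\Pr(\hat B_i\ne U_i).$$

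**Theorem 2 (nearly optimal codes are digital).** If $D$ is admissible and $\Gamma$ is small enough, then every $(R,D)$-code, whatever its neighborhood size, has a function $U=U(B)$ with
$$\sigma(U)\le\Gamma\,\bigl(\ln(1/\Gamma)\bigr)^{K}.$$

*Proof.* See Appendix B. ∎

It matters that the power of $\Gamma$ is one. A smaller power would give a smaller constant in our proof of Theorem 1.

### B. Upper bounds on complexity

We use the moderate-deviations coding theorem [5], [6], which holds for both channels. It says that if $\epsilon_n\to0$ and $n\epsilon_n^2\to\infty$, there are codes of length $n$ with at least $e^{n(C-\epsilon_n)}$ codewords and maximal error probability at most $\exp(-(1-o(1))n\epsilon_n^2/2V)$. In the Gaussian case every codeword meets the power constraint.

**Theorem 3.** Fix $0<\alpha<1$. For admissible $D$, small $\Gamma$ and every integer $n\ge(1+\alpha)2V\Lambda/\Gamma^2$, there is an $(R,D)$-code with $m=n$ and $k=\lceil Rn\rceil$. It consists of a quantizer followed by a channel code.

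*Proof.* We have $(1+\alpha)(1-\alpha/4)^2>1$. Hence there is a channel code with at least $e^{n(C-\Gamma+\alpha\Gamma/4)}$ codewords and maximal error probability at most $\theta=\min(D,\Gamma)^{1+c}$.

Let $w=\lfloor k(D-\theta)\rfloor$. Choosing centers at random shows that $\lceil k2^k/\binom kw\rceil$ Hamming balls of radius $w$ suffice to cover $\{0,1\}^k$. By subadditivity of $h$, the logarithm of this number is at most
$$k\,r(w/k)+O(\ln k)\le k\,r(D)+k\,h(\theta)+O(\ln k)\le n(C-\Gamma+o(\Gamma)).$$
The last step uses $\theta\le\Gamma^{1+c}$ and $n\ge\Gamma^{-2}$. So the index of a ball containing $B$ can be sent with the channel code. The decoder outputs the center of the ball, and the bit-error probability is at most $w/k+\theta\le D$. ∎

## IV. The gap to capacity and related work

### A. Prior work

The converses in [5], [6] give the constant $2V$ for the block-error probability of a block code. They do not apply to overlapping neighborhoods, or to a code that is allowed to make errors in every block. On the BSC, the bound of [1] gives the right constant when $D$ is smaller than every power of the gap. Theorem 1 removes that restriction, and supplies the Gaussian dispersion that is missing in [1], [2].

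For a fixed probability of *excess* distortion, the second-order term has order $m^{-1/2}$, and separation is generally suboptimal [8], [9]. The behavior under expected distortion turns out to be different. The matching conditions under which uncoded transmission is optimal are studied in [7].

Several ingredients of our proofs are known. The change of measure on a neighborhood is from [1]. The idea of comparing a code's behavior at nearby noise levels also underlies [3]. Integrating estimation errors to obtain mutual information is the method of the area theorem [10] and the I-MMSE relation [11]. The symmetry between the message and a posterior sample is standard in the statistical physics of inference. Lemma 5 is a version of the Friedgut–Kalai–Naor theorem [12], and its use here was suggested by Bourgain's theorem on noise-stable Boolean functions [13].

### B. Paths to capacity

Let $gap=C-R\ln2$, so that $\Gamma=gap+R\,h(D)$. In [1], capacity is approached along the paths $D=gap^\beta$. Substituting into Theorem 1 gives the following.

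**Corollary 1.** For both channels, as $gap\to0$ with $D=gap^\beta$,
$$n^*\sim\frac{2\beta V\ln(1/gap)}{gap^2}\quad(\beta>1),\qquad\quad n^*\sim\frac{2V(\ln2)^2}{\beta C^2}\cdot\frac{1}{gap^{2\beta}\ln(1/gap)}\quad(0<\beta\le1).$$

Theorem 4 of [1] states lower bounds of order $gap^{-2\min(\beta,1)}$, with an additional factor $\ln(1/gap)$ for the BSC. Its proof establishes them with every exponent smaller than $2\min(\beta,1)$. For $\beta>1$, Corollary 1 proves the endpoint, finds the constant, and gains a logarithm on the AWGN channel. For $\beta\le1$, it shows that the endpoint as stated is too large by logarithmic factors.

### C. A fixed probability of bit error

Fix a number $\rho>0$ of channel uses per message bit. Let $D_m$ be the infimum of the bit-error probability over all codes with $m$ channel uses and $\lceil m/\rho\rceil$ message bits.

**Corollary 2.** Suppose that $\rho C<\ln2$, and that $\rho\ne1$ in the case of the BSC. Define $D_\infty\in(0,1/2)$ by $r(D_\infty)=\rho C$, and let $\mu=\ln\frac{1-D_\infty}{D_\infty}$. Then, as $m\to\infty$,
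$$D_m=D_\infty+(1+o(1))\,\frac{\rho}{\mu}\sqrt{\frac{V\ln m}{m}},$$
and separation attains this.

*Proof.* Fix $a>0$, and take $R=1/\rho$ and $D=D_\infty+a\frac\rho\mu\sqrt{V\ln m/m}$. For large $m$ this value is admissible for some fixed $\kappa$. Since $r'(D_\infty)=-\mu$, we have $\Gamma\sim a\sqrt{V\ln m/m}$ and $\Lambda\sim\frac12\ln m$. Thus $2V\Lambda/\Gamma^2\sim m/a^2$.

A code of length $m$ has neighborhood size at most $m$. So Theorem 1 rules out $a<1$, and Theorem 3 achieves every $a>1$. ∎

The bound in [3] is $D_m-D_\infty=\Omega(m^{-1/2})$, for the BSC with $\rho>1$. Corollary 2 gives the true order and the constant, and also covers bandwidth compression.

## V. Conclusions and future work

Near the Shannon limit, long codes with overlapping neighborhoods give no first-order saving in neighborhood size. Joint source-channel coding gives none either. A quantizer followed by a block code is asymptotically optimal.

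Three questions are not answered here.

1. On the BSC, Theorem 1 does not describe the transition to uncoded transmission as $D\to p$. On both channels it omits the limit $D\to1/2$.
2. If the gap is fixed and $D\to0$, the problem is one of error exponents. We have determined only the leading behavior of these exponents near capacity.
3. For other sources and channels, it would be useful to know when Theorem 2 holds. It must fail for the matched pairs of [7].

## Appendix A. Proof of Theorem 1: the lower bound

The plan is to degrade the channel until its capacity is too small for the code. If the neighborhoods are small, the decoder still recovers $U$ after this change. The codeword is then almost known, so the degradation costs almost no information, and this is a contradiction. We give the main argument first and prove its two lemmas afterward.

Write $\mathrm{mmse}(A|\mathcal G)=E\,\mathrm{Var}(A|\mathcal G)$. A subscript $-j$ deletes coordinate $j$. Call $\tilde Y$ a *test output* if it is obtained from $X$ as follows.

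- For the BSC: by a BSC with crossover probability $g\in[p,\frac14+\frac p2]$, followed by independent erasures of probability $\epsilon\le\frac12$.
- For the AWGN channel: as $\tilde Y_j=\sqrt{\gamma_j}X_j+\tilde Z_j$, with $\frac12\le\gamma_j\le1$ and independent standard normal $\tilde Z_j$.

In both cases $\tilde Y$ is a degraded version of $Y$.

**Lemma 1 (knowing $U$ reveals the codeword).** Consider an $(R,D)$-code, a function $U=U(B)\in\{0,1\}^k$, and a test output $\tilde Y$. Let $S$ be side information generated from $B$ independently of the channel noise. Then
$$\sum_j\mathrm{mmse}(X_j|S,\tilde Y)\le K\Big[\sum_ih\big(2\,\mathrm{mmse}(U_i|S,\tilde Y)\big)+k\,h(\sigma(U))+m\Gamma\Big].$$

**Lemma 2 (the test channel).** Fix $0<\alpha<1/3$. Suppose that an $(R,D)$-code has neighborhood size at most $n:=(1-3\alpha)2V\Lambda/\Gamma^2$. For small $\Gamma$ there are a test output $\tilde Y$ and decoders $\tilde f_i$ such that, for every $U=U(B)$,
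$$I(B;\tilde Y)\le m\big(C-(1+\alpha-o(1))\Gamma\big),\tag{2}$$
$$I(B;Y)-I(B;\tilde Y)\le K\Gamma\sum_j\mathrm{mmse}(X_j|\tilde Y),\tag{3}$$
$$\frac1k\sum_i\Pr(\tilde f_i(\tilde Y)\ne U_i)\le e^{(1-\alpha/2)\Lambda}\sigma(U)+o(1).\tag{4}$$

*Proof of the lower bound.* Suppose that a code as in Lemma 2 exists. If $D\le\Gamma$, take $U=B$, so that $\sigma(U)\le D=e^{-\Lambda}$. If $D>\Gamma$, take $U$ from Theorem 2, so that $\sigma(U)\le\Lambda^Ke^{-\Lambda}$.

Since $\Lambda\to\infty$, the right side of (4) is $o(1)$ in both cases. Hence $\sum_i\mathrm{mmse}(U_i|\tilde Y)=o(k)$. Lemma 1 with no side information, together with concavity of $h$, gives $\sum_j\mathrm{mmse}(X_j|\tilde Y)=o(m)$. Now (1), (3) and (2) yield
$$m(C-\Gamma)\le I(B;Y)\le I(B;\tilde Y)+o(m\Gamma)\le m\big(C-(1+\alpha-o(1))\Gamma\big).$$
This is false for small $\Gamma$. Since $\alpha$ is arbitrary, the lower bound follows. ∎

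### A.1 Proof of Lemma 1

We first record two facts about a single use of a BSC with $g\in[p,\frac14+\frac p2]$. Let its output be $Y'_j$, and let its noise be independent of $(X_j,\mathcal G)$. Then
$$e^{-\lambda}\,\mathrm{mmse}(X_j|\mathcal G)\le\mathrm{mmse}(X_j|\mathcal G,Y'_j)\le\mathrm{mmse}(X_j|\mathcal G),\tag{5}$$
$$c\,\mathrm{mmse}(X_j|\mathcal G)\le I(X_j;Y'_j|\mathcal G)\le K\,\mathrm{mmse}(X_j|\mathcal G),\qquad |\partial_gI(X_j;Y'_j|\mathcal G)|\le K\,\mathrm{mmse}(X_j|\mathcal G).\tag{6}$$

To see these, let $x=\Pr(X_j=1|\mathcal G)$. By Bayes' rule, the observation multiplies $x(1-x)$ by at least $g/(1-g)\ge e^{-\lambda}$, which gives (5). The information in (6) is $E[h(g+(1-2g)x)-h(g)]$. The integrand and its $g$-derivative are smooth and vanish at $x=0$ and $x=1$, and the integrand is uniformly strictly concave in $x$. This gives (6).

Now draw $B'$ from the posterior of $B$ given $(S,\tilde Y)$, conditionally independently of $B$. Put $X'=X(B')$ and $U'=U(B')$. Exchanging $B$ and $B'$ preserves the joint law of $(B,B',S,\tilde Y)$. We bound $\mathcal I=I(\tilde Y;B'|B,S)$ from both sides.

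*Upper bound.* By the chain rule and the conditional independence of $B$ and $B'$,
$$\mathcal I\le H(U'|U)+H(B'|S,U')-H(B'|S,U',\tilde Y)=H(U'|U)+I(B;\tilde Y|S,U).$$
Since $\Pr(U_i\ne U_i')=2\,\mathrm{mmse}(U_i|S,\tilde Y)$, the term $H(U'|U)$ is at most the sum over $i$ in the lemma. For the other term, data processing gives
$$I(B;\tilde Y|S,U)\le I(B;Y|U)\le H(\hat B|U)+I(B;Y|\hat B)\le k\,h(\sigma(U))+m\Gamma .$$
The last step uses $I(B;Y|\hat B)=I(B;Y)-I(B;\hat B)$ and (1).

*Lower bound for the BSC.* Let $\tilde Z_j\in\{0,1,\text{erased}\}$ be the noise at position $j$. These variables are independent of one another and of $(B,S)$. Therefore
$$\mathcal I=I(\tilde Z;B,B',S)\ge\sum_jI(\tilde Z_j;X_j\oplus X'_j).$$
Condition on $j$ not being erased, so that $\tilde Z_j$ is Bernoulli$(g)$. On the event $X_j\ne X_j'$, exchanging $B$ and $B'$ complements $\tilde Z_j$, so on that event $\tilde Z_j$ is uniform. Thus the $j$th term is at least
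$$(1-\epsilon)\,\mathrm{KL}(\tfrac12\|g)\,\Pr(X_j\ne X_j'\mid j\text{ not erased}).$$
By (5), this is at least $c\,\mathrm{mmse}(X_j|S,\tilde Y)$.

*Lower bound for the AWGN channel.* A law with mean $a$ has divergence at least $\|a\|^2/2$ from the standard normal law. Hence
$$\mathcal I=I(\tilde Z;B,B',S)\ge\tfrac12E\big\|E[\tilde Z|B,B',S]\big\|^2 .$$
Let $W_j=\sqrt{\gamma_j}(X_j'-X_j)$. Exchanging $B$ and $B'$ preserves $\tilde Z-W/2$ and negates $W$, so $E\langle\tilde Z,W\rangle=\frac12E\|W\|^2$. By Cauchy–Schwarz,
$$\mathcal I\ge\tfrac18E\|W\|^2=\tfrac14\sum_j\gamma_j\,\mathrm{mmse}(X_j|S,\tilde Y).\qquad∎$$

### A.2 Proof of Lemma 2

Fix a message and an index $i$. Let $\ell$ be the log-likelihood ratio of the outputs in $\mathcal N_i$, for a modified channel against the true one. Suppose that under the modified channel
$$E\ell\le(1-\alpha)\Lambda,\qquad \mathrm{Var}\,\ell\le K\Lambda.\tag{7}$$
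Split according to whether $\ell\le(1-\alpha/2)\Lambda$ and use Chebyshev's inequality. Every event $A$ determined by those outputs then satisfies
$$\Pr\nolimits_{\rm modified}(A)\le e^{(1-\alpha/2)\Lambda}\Pr\nolimits_{\rm true}(A)+K/\Lambda.$$
Apply this to the event $f_i\ne U_i$ and average. We obtain (4), provided that (7) holds outside a set of messages and indices of average probability $o(1)$. To check (7) we will use
$$(1+\alpha^2)(1+\alpha)^2(1-3\alpha)<1-\alpha.\tag{8}$$

*The BSC.* Take $g=p+(1+\alpha)\Gamma/\lambda$, no erasures, and $\tilde f_i=f_i$. The new capacity is $C-(1+\alpha)\Gamma+O(\Gamma^2)$, which gives (2).

Each output contributes $\mathrm{KL}(g\|p)=(1+o(1))(1+\alpha)^2\Gamma^2/2V$ to the mean of $\ell$, and $O(\Gamma^2)$ to its variance. So (7) follows from (8).

For (3), write $I(B;\tilde Y)=I(B;\tilde Y_{-j})+I(X_j;\tilde Y_j|\tilde Y_{-j})$. By (5) and (6), its derivative in the $j$th crossover probability is at most $K\,\mathrm{mmse}(X_j|\tilde Y)$ in absolute value. These errors increase with the noise. Summing over $j$ and integrating from $p$ to $g$ gives (3).

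*The AWGN channel.* Let $G$ be the set of positions that belong to at most $n\Gamma^{-1/2}$ of the sets $\mathcal N_i$. At most $k\sqrt\Gamma=o(m)$ positions lie outside $G$, and we leave them unchanged. For $j\in G$, use the output
$$Y_j^\circ=(1-\delta/P)X_j+\sqrt{1+\delta}\,\tilde Z_j,\qquad \delta=\frac{2(1+P)}{P+2}(1+\alpha)\Gamma .$$
Rescaling to unit noise gives a test output $\tilde Y$, and we set $\tilde f_i(\tilde Y)=f_i(Y^\circ)$. Outside $G$ we have $\gamma_j=1$, and on $G$,
$$\gamma_j=\frac{(1-\delta/P)^2}{1+\delta}=1-\frac{2(1+P)}P(1+\alpha)\Gamma+O(\Gamma^2).$$

By concavity of the logarithm, for $x\ge0$,
$$\tfrac12\ln(1+\gamma x)\le C+\frac{x-P}{2(1+P)}+\frac12\Big(\ln\gamma+\frac{1/\gamma-1}{1+P}\Big).$$
The last term is $-(1+\alpha)\Gamma+O(\Gamma^2)$ on $G$ and zero elsewhere. Putting $x=EX_j^2$ and summing proves (2). The I-MMSE relation [11] says that $\partial I(B;\tilde Y)/\partial\gamma_j=\frac12\mathrm{mmse}(X_j|\tilde Y)$. As before, monotonicity of these errors gives (3).

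For (7) we need to control the power in a neighborhood. Put $G_i=G\cap\mathcal N_i$. We claim that
$$\frac1k\sum_i\Pr\big(\|X_{G_i}\|^2>(1+\alpha^2)nP\big)=o(1).\tag{9}$$
Let $\nu$ be the law under which the outputs are independent $N(0,1+P)$ variables. The power constraint and (1) give $\mathrm{KL}(P_Y\|\nu)\le mC-I(B;Y)\le m\Gamma$.

We use Shearer's inequality for relative entropy [15]. If each coordinate belongs to at most $d$ sets of a family, then the divergences of the corresponding marginals from a product law sum to at most $d$ times the full divergence. Thus
$$\sum_i\mathrm{KL}(P_{Y_{G_i}}\|\nu_{G_i})\le nm\sqrt\Gamma .$$

Let $A_i$ be the event that $\|Y_{G_i}\|^2-|G_i|>(1+\alpha^2/2)nP$. Since $|G_i|\le n$, a Chernoff bound gives $\nu(A_i)\le e^{-cn}$. By data processing, $cn\Pr(A_i)\le\mathrm{KL}(P_{Y_{G_i}}\|\nu_{G_i})+\ln2$. So the average of $\Pr(A_i)$ is $O(\sqrt\Gamma+1/n)=o(1)$.

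Given $X$, the variable $\|Y_{G_i}\|^2-|G_i|$ has mean $\|X_{G_i}\|^2$ and variance $4\|X_{G_i}\|^2+2|G_i|$. For large $n$, Chebyshev's inequality shows that $A_i$ has conditional probability at least $1/2$ on the event in (9). This proves (9).

Finally, under the modified channel,
$$\ell=\sum_{j\in G_i}\Big(\frac{\delta\tilde Z_j^2-\ln(1+\delta)}2-\frac{\delta\sqrt{1+\delta}}PX_j\tilde Z_j+\frac{\delta^2X_j^2}{2P^2}\Big).$$
Outside the event in (9), its variance is $O(n\delta^2)=O(\Lambda)$, and its mean is at most
$$(1+\alpha^2)\,n\delta^2\,\frac{P+2}{4P}=(1+\alpha^2)(1+\alpha)^2\,\frac{n\Gamma^2}{2V}.$$
So (7) follows from (8). ∎

## Appendix B. Proof of Theorem 2: nearly optimal codes are digital

We hide a fraction $\epsilon$ of the received data and ask how well the decoder's output can still be predicted. Near-optimality makes the prediction error at most linear in $\epsilon$. Any real dependence on the channel noise makes it at least a smaller power of $\epsilon$. Comparing the two bounds repeatedly proves the theorem.

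Let $B^s$ be $B$ with each bit independently erased with probability $s$. For the BSC, define $Y^\epsilon$ from $Y$ in the same way. For the AWGN channel, let $Y^\epsilon=\sqrt{1-\epsilon}\,Y+\sqrt\epsilon\,Z'$, with fresh standard normal noise $Z'$. The two families use independent randomness. Within each, we couple the variables so that a larger parameter gives a further degradation. Define
$$\eta(s,\epsilon)=\sum_i\mathrm{mmse}(\hat B_i|B^s_{-i},Y^\epsilon),\qquad v(\epsilon)=\sum_i\mathrm{mmse}(\hat B_i|B,Y^\epsilon),$$
$$u(s,\epsilon)=\sum_j\mathrm{mmse}(X_j|B^s,Y^\epsilon),\qquad \Phi(s,\epsilon)=I(B;Y|B^s,Y^\epsilon).$$
The functions $\eta$ and $u$ are nondecreasing in both arguments, and $v(\epsilon)\le\eta(s,\epsilon)$.

Put $L=\ln(1/\Gamma)$. The tangent to $h$ at $\Gamma$ gives
$$h(x)\le Lx+2\Gamma\qquad(0\le x\le1).\tag{10}$$
We also use the fact that the best guess of a binary variable has error probability at most twice its mmse.

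**Lemma 3 (area inequalities).** For $0\le s'<s\le1$ and $0<\epsilon\le1$,
$$c\,\epsilon\,u(s,0)\le\Phi(s,\epsilon)\le K\epsilon\,u(s,\epsilon),\tag{11}$$
$$(s-s')\,\eta(s',\epsilon)\le K\big(\Phi(s,\epsilon)+m\Gamma\big),\tag{12}$$
$$\Phi(s,\epsilon)\le K\big(sL\,\eta(s,\epsilon)+m\Gamma\big).\tag{13}$$

**Lemma 4 (halving the hidden fraction).** There is a constant $c_0\in(0,\frac12]$ such that, for $0<\epsilon\le1$ and $0<s\le\frac12$,
$$v(\epsilon/2)\ge2^{c_0-1}v(\epsilon)-K\big(u(s,0)+m\Gamma/s\big).$$

*Proof of Theorem 2.* Let $U_i$ be the more likely value of $\hat B_i$ given $B$. Then $k\,\sigma(U)\le2v(1)$, so it suffices to prove $v(1)\le m\Gamma L^K$.

Let $\epsilon\le1/2$ be a power of $1/2$. Apply Lemma 4 at the scales $1,\frac12,\dots,2\epsilon$, each time with $s=\epsilon$. Summing a geometric series gives
$$v(\epsilon)\ge\epsilon^{1-c_0}v(1)-K\big(u(\epsilon,0)+m\Gamma/\epsilon\big).$$
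By (11) and (13), $u(\epsilon,0)\le K(L\,\eta(\epsilon,\epsilon)+m\Gamma/\epsilon)$. Hence, for every $s\ge1/2$,
$$v(1)\le K\epsilon^{c_0-1}\big(L\,\eta(s,\epsilon)+m\Gamma/\epsilon\big).\tag{14}$$

Next apply Lemma 1 with $S=B^s$ and $\tilde Y=Y^\epsilon$. We have
$$\mathrm{mmse}(U_i|S,\tilde Y)\le2\,\mathrm{mmse}(\hat B_i|S,\tilde Y)+2\Pr(U_i\ne\hat B_i).$$
Together with (10), this gives
$$u(s,\epsilon)\le K\big(L\,\eta(s,\epsilon)+L\,v(1)+m\Gamma\big).\tag{15}$$

Combining (12), (11), (15) and (14), in that order, we obtain
$$\eta(s',\epsilon)\le\frac{KL^2}{s-s'}\big(\epsilon^{c_0}\eta(s,\epsilon)+m\Gamma/\epsilon\big)\qquad(\tfrac12\le s'<s\le1).$$
Move from $s=1$ to $s=1/2$ in $\lceil2L\rceil$ equal steps. The prefactor at each step is at most $K_1L^3$, for a fixed constant $K_1\ge1$. Choose $\epsilon$ to be the largest power of $1/2$ with $K_1L^3\epsilon^{c_0}\le1/2$. Then $1/\epsilon\le L^K$.

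Each step now halves the bound on $\eta$ and adds at most $m\Gamma L^K$. Starting from $\eta(1,\epsilon)\le k$, we arrive at
$$\eta(\tfrac12,\epsilon)\le2^{-2L}k+2m\Gamma L^K .$$
Since $2^{-2L}\le\Gamma$, substitution in (14) completes the proof. ∎

### B.1 Proof of Lemma 3

Let $Q_y$ be the law of $f(y)$ with each bit independently flipped with probability $D$. The bit-error probability is at most $D<1/2$, so (1) gives
$$E\,\mathrm{KL}(P_{B|Y}\|Q_Y)\le k\,h(D)-H(B|Y)=I(B;Y)-k\,r(D)\le m\Gamma.\tag{16}$$
Put
$$q_i=D+(1-2D)\hat B_i,\qquad \pi_i^s=\Pr(B_i=1|B^s_{-i},Y).$$

Give the message bits independent uniform labels in $[0,1]$, and reveal them in decreasing order of label. If bit $i$ has label $t$, the bits revealed before it are distributed as $B^t_{-i}$. The chain rule therefore gives
$$\sum_i\int_0^1E\,\mathrm{KL}(\pi_i^t\|q_i)\,dt\le m\Gamma,\qquad\Phi(s,\epsilon)=\sum_i\int_0^sI(B_i;Y|B^t_{-i},Y^\epsilon)\,dt.\tag{17}$$
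Since $\pi_i^t-q_i=E[B_i-q_i|B^t_{-i},Y]$, its second moment is nonincreasing in $t$. Pinsker's inequality then gives a bound that we will need in Section B.4:
$$\sum_iE(\pi_i^s-q_i)^2\le m\Gamma/s.\tag{18}$$

Write $\mathcal G=(B^t_{-i},Y^\epsilon)$, and note that $\pi_i^t=\Pr(B_i=1|\mathcal G,Y)$. By Pinsker's inequality,
$$I(B_i;Y|\mathcal G)\ge2\,\mathrm{mmse}(\pi_i^t|\mathcal G)\ge(1-2D)^2\,\mathrm{mmse}(\hat B_i|\mathcal G)-2E(\pi_i^t-q_i)^2 .$$
Sum over $i$ and integrate over $t\in[s',s]$. Using (17) and the monotonicity of $\eta$, we get (12).

In the other direction, $q_i$ is a function of $\hat B_i$, so (10) gives
$$I(B_i;Y|\mathcal G)\le H(\hat B_i|\mathcal G)+E\,\mathrm{KL}(\pi_i^t\|q_i)\le2L\,\mathrm{mmse}(\hat B_i|\mathcal G)+2\Gamma+E\,\mathrm{KL}(\pi_i^t\|q_i).$$
Summing and integrating over $t\in[0,s]$ gives (13).

For the BSC, revealing the outputs in random order gives
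$$\Phi(s,\epsilon)=\sum_j\int_0^\epsilon I(X_j;Y_j|B^s,Y^t_{-j})\,dt.$$
By (5) and (6), this is within constant factors of $\int_0^\epsilon u(s,t)\,dt$. For the AWGN channel, the I-MMSE relation gives $\Phi(s,\epsilon)=\frac12\int_0^\epsilon u(s,t)\,dt$. In both cases (11) follows from the monotonicity of $u$. ∎

### B.2 Proof of Lemma 4

Condition on $(B,Y^\epsilon)$. For the BSC, $\hat B_i$ is then a $\{0,1\}$-valued function $\phi$ of the independent Bernoulli$(p)$ noise bits at the erased positions. Passing to $Y^{\epsilon/2}$ reveals each of them with probability $1/2$. For the AWGN channel, $\hat B_i$ is a $\{0,1\}$-valued function $\phi$ of a standard normal vector. Passing to $Y^{\epsilon/2}$ reveals a copy of this vector with correlation $1/\sqrt2$.

Let $W_d$ be the squared norm of the degree-$d$ part of $\phi$, in its Fourier or Hermite expansion [14]. Put $W_{\ge2}=\sum_{d\ge2}W_d$. In both cases the expected variance that remains is
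$$\sum_{d\ge1}(1-2^{-d})W_d\ge\tfrac12\mathrm{Var}\,\phi+\tfrac14W_{\ge2}.\tag{19}$$

In the Gaussian case, half-spaces maximize $W_1$ among functions with a given mean, by the Neyman–Pearson lemma. For a half-space, the ratio $W_1/\mathrm{Var}\,\phi$ is a continuous function of the threshold. It is less than one and tends to zero at $\pm\infty$. Hence $W_{\ge2}\ge c\,\mathrm{Var}\,\phi$ for every $\phi$. Averaging (19) and summing over $i$ proves the lemma, with no error term.

On the BSC, a function of a single noise bit has $W_{\ge2}=0$. The next two lemmas show that this is essentially the only obstruction, and that it is rare when $D\ne p$. Let $y^{\oplus j}$ denote $y$ with coordinate $j$ flipped. Say that $j$ is *pivotal for $i$* at $y$ if $f_i(y)\ne f_i(y^{\oplus j})$.

**Lemma 5.** Every $\{0,1\}$-valued function $\phi$ of independent Bernoulli$(p)$ bits $Z$ satisfies
$$\mathrm{Var}\,\phi\le KW_{\ge2}+\max_j\Pr\big(\phi(Z)\ne\phi(Z^{\oplus j})\big).$$

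**Lemma 6.** For each $i$, let $J_i$ be a function of $(B,Y^\epsilon)$ whose value is an erased position of $Y^\epsilon$, left undefined if there is none. Then, for $0<s\le1/2$,
$$\sum_i\Pr(J_i\text{ is pivotal for }i\text{ at }Y)\le K\big(u(s,0)+m\Gamma/s\big).$$

Choose $J_i$ to attain the maximum in Lemma 5 for the conditional function $\phi$. By (19) and Lemma 5,
$$v(\epsilon/2)\ge(\tfrac12+c)\,v(\epsilon)-K\sum_i\Pr(J_i\text{ is pivotal for }i\text{ at }Y).$$
Lemma 6 completes the proof. ∎

### B.3 Proof of Lemma 5

We use hypercontractivity [14, Chs. 9–10] in the following form: polynomials $F$ of degree at most two in these bits satisfy $\|F\|_4\le K\|F\|_2$.

Let $\chi_j$ be the standardized bits. Let $\phi_1=\sum_ja_j\chi_j$ be the degree-one part of $\phi$, and put $F=E\phi+\phi_1$. Thus $W_1=\sum_ja_j^2$ and $\|\phi-F\|_2^2=W_{\ge2}$. Also $a_j^2\le\Pr(\phi(Z)\ne\phi(Z^{\oplus j}))$.

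If $W_{\ge2}\ge\frac12\mathrm{Var}\,\phi$, there is nothing to prove. So assume that $W_1>\frac12\mathrm{Var}\,\phi$. Complementing $\phi$ if necessary, we may take $E\phi\le1/2$. By Hölder's inequality,
$$W_1=E[\phi\phi_1]\le K(E\phi)^{3/4}W_1^{1/2}.$$
Hence $W_1\le K(\mathrm{Var}\,\phi)^{3/2}$, which forces $W_1\ge c$.

The degree-two part of $F^2-F$ is $\psi=\sum_{j\ne j'}a_ja_{j'}\chi_j\chi_{j'}$. Since $\phi^2=\phi$, we have $F^2-F=(\phi-F)(1-\phi-F)$. Therefore
$$\|\psi\|_2^2=E[\psi(F^2-F)]\le\|\psi\|_4\,\|\phi-F\|_2\,\|1-\phi-F\|_4\le K\|\psi\|_2\,W_{\ge2}^{1/2}.$$
On the other hand, $\|\psi\|_2^2\ge2W_1(W_1-\max_ja_j^2)$. Since $W_1\ge c$, it follows that $W_1\le\max_ja_j^2+KW_{\ge2}$. Adding $W_{\ge2}$ proves the lemma. ∎

### B.4 Proof of Lemma 6

For every message $b$,
$$e^{-\lambda}\le\frac{\Pr(Y=y^{\oplus j}|B=b)}{\Pr(Y=y|B=b)}\le e^\lambda.\tag{20}$$
Let $\tau_{ij}(y)=\Pr(J_i=j|Y=y)$. The event $J_i=j$ requires position $j$ to be erased, so it is unaffected by flipping $Y_j$. Hence (20) implies $\tau_{ij}(y^{\oplus j})\ge e^{-2\lambda}\tau_{ij}(y)$. Define
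$$\theta_{ij}(y)=\min\{\tau_{ij}(y),\tau_{ij}(y^{\oplus j})\}\,\mathbf 1\{j\text{ is pivotal for }i\text{ at }y\},\qquad t_j=\sum_i\theta_{ij}.$$
Then $\theta_{ij}$ and $t_j$ depend only on $y_{-j}$, and $\sum_j\theta_{ij}\le1$. The sum in the lemma is at most $e^{2\lambda}\sum_jEt_j$.

Call $j$ *heavy* if $t_j>M$, and *light* otherwise. The constant $M$ is chosen below.

*Heavy positions.* Put
$$\xi_j(b,y)=\sum_i\theta_{ij}(y)\big((b_i\oplus f_i(y))-D\big),\qquad T=\sum_{j\text{ heavy}}t_j,\qquad \Xi=\sum_{j\text{ heavy}}|\xi_j| .$$
Flipping $y_j$ complements every error bit that has positive weight in $\xi_j$. Thus $\xi_j(b,y)+\xi_j(b,y^{\oplus j})=(1-2D)t_j$, and (20) gives
$$(1-2D)\,ET\le(1+e^\lambda)\,E\,\Xi.\tag{21}$$

Fix $y$. Under $Q_y$ the error bits are independent Bernoulli$(D)$. For heavy $j$ we therefore have
$$E_{Q_y}|\xi_j|\le\tfrac12\sqrt{t_j}\le\frac{t_j}{2\sqrt M}.$$
Changing bit $i$ changes $\Xi$ by at most $w_i=\sum_{j\text{ heavy}}\theta_{ij}\le1$, and $\sum_iw_i^2\le T$. McDiarmid's bounded-differences inequality gives, for $a>0$,
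$$\ln E_{Q_y}e^{a\Xi}\le\frac{aT}{2\sqrt M}+\frac{a^2T}8 .$$
Apply the variational inequality $E_\nu F\le\mathrm{KL}(\nu\|Q)+\ln E_Qe^F$ with $\nu=P_{B|Y=y}$, and average over $y$. By (16),
$$E\,\Xi\le\frac{m\Gamma}a+\Big(\frac1{2\sqrt M}+\frac a8\Big)ET.$$
Since $1-2D\ge2\kappa$, we can choose $a$ small and $M$ large so that (21) gives $ET\le Km\Gamma$.

*Light positions.* Let $\mathcal F=(B^s_{-i},Y_{-j})$. We claim that whenever $j$ is pivotal for $i$,
$$E\big[\mathrm{Var}(X_j|B_i,\mathcal F)+(\pi_i^s-q_i)^2\,\big|\,\mathcal F\big]\ge c.\tag{22}$$

Given $\mathcal F$, the bit $Y_j$ is $X_j$ observed through independent BSC noise. By pivotality, $q_i$ equals $D$ at one value of $Y_j$ and $1-D$ at the other. For either assignment, the left side of (22) is a continuous function of $D$ and of the conditional law of $(B_i,X_j)$. These range over a compact set if we allow $D=0$. So it suffices to show that the function never vanishes.

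Suppose that it does. Then $X_j$ is a function of $B_i$, and $\Pr(B_i=1|\mathcal F,Y_j)$ takes the two distinct values $D$ and $1-D$. This requires $B_i$ to be nondegenerate and $X_j$ to equal $B_i$ or $1-B_i$. The two posterior log-odds are then finite and differ by exactly $2\lambda$. Hence $\ln\frac{1-D}D=\lambda$, that is, $D=p$. This contradicts $|D-p|\ge\kappa$ and proves (22).

Multiply (22) by the $\mathcal F$-measurable weight $\theta_{ij}\mathbf 1\{t_j\le M\}$, take expectations, and sum over $i$ and $j$. Since $\sum_j\theta_{ij}\le1$, the squared terms contribute at most $m\Gamma/s$, by (18).

For the variance terms, note that bit $i$ is unerased in $B^s$ with probability $1-s\ge1/2$, independently of everything else. Their contribution is therefore at most
$$2\sum_jE\big[t_j\,\mathbf 1\{t_j\le M\}\,\mathrm{Var}(X_j|B^s,Y_{-j})\big]\le2Me^\lambda\,u(s,0),$$
where the last step uses (5). Thus $\sum_jE[t_j\mathbf 1\{t_j\le M\}]\le K(u(s,0)+m\Gamma/s)$. Adding the heavy positions proves the lemma. ∎
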